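\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Fractional Moments of Dirichlet $L$-Functions up to the Eighth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The moments
\[M_k(q):=\twosum{\chi\bmod q}{\chi\ne\chi_0}|L(\tfrac12,\chi)|^{2k},\]
in which $k$ is a positive real number, are the $q$-analogues of the
mean-values of $|\zeta(\tfrac12+it)|^{2k}$.  Heath-Brown \cite{HB}
proved that
\begin{equation}\label{hb}
M_k(q)\ll_k\phi(q)(\log q)^{k^2}
\end{equation}
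for $0<k<2$ on the Generalized Riemann Hypothesis, and unconditionally
when $1/k$ is an integer.  The conditional method of Soundararajan
\cite{S2} and Harper \cite{Har} has since removed the restriction on
$k$; see Szab\'o \cite{Sz} for the $q$-aspect.

Unconditional progress has followed the work of Heap, Radziwi\l\l\ and
Soundararajan \cite{HRS} on the zeta-function.  For prime $q$ the bound
(\ref{hb}) was obtained by Gao \cite{Gao} for $k\le1$, and by Gao and
Zhao \cite{GZ} for $k\le2$.  Gao, Wu and Zhao \cite{GWZ} have evaluated
the mollified fourth moment over primitive characters to a general
modulus, and remark that this extends \cite{GZ} to such moduli.
Matching lower bounds for prime $q$ are known for every $k>0$, through
\cite{RuS}, \cite{CL} and \cite{Gao}.

For $k>2$ the known results of the right order involve an average over
$q$.  Huxley \cite{Hux} showed that the primitive characters of modulus
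at most $Q$ contribute $O(Q^2(\log Q)^{k^2})$ when $k=3$ or $4$, and
there are now asymptotic formulae in these two cases, the second with
a short average along the critical line; see \cite{CIS}, \cite{CLMR6}
and \cite{CLMR8}.  If $k$ has fractional part $\vartheta$,
interpolation between integers loses a factor
$(\log Q)^{\vartheta(1-\vartheta)}$.  We know of no earlier
unconditional upper bound of the right order for a non-integral $k>2$.

We shall determine the order of magnitude on average throughout the
range $0<k\le 4$.  All our results are unconditional.  We write
\[\cM_k(q):=\phi(q)\left(\frac{\phi(q)}{q}\log q\right)^{k^2},\]
and reserve the letter $p$ for primes.

\begin{theorem}\label{T1}
Let $0<k\le4$.  For large $Q$ we have
\[\sum_{q\le Q}M_k(q)\asymp_k Q^2(\log Q)^{k^2}
\qquad\mbox{and}\qquad
\sum_{p\le Q}\frac1p\,\frac{M_k(p)}{\cM_k(p)}\asymp_k\sum_{p\le Q}\frac1p.\]
\end{theorem}

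\begin{theorem}\label{T2}
Let $0<k\le3$.  Then $M_k(q)\asymp_k\cM_k(q)$ for all $q\le Q$, with
$O_k(Q(\log Q)^{-4})$ exceptions.
\end{theorem}

\begin{theorem}\label{T3}
Let $k>0$.  For every sufficiently large $q$ we have
$M_k(q)\gg_k\cM_k(q)$, and if $k\le2$ we have $M_k(q)\asymp_k\cM_k(q)$.
\end{theorem}

For example, almost all primes satisfy
\[\twosum{\chi\bmod p}{\chi\ne\chi_0}|L(\tfrac12,\chi)|^5
\asymp p(\log p)^{25/4}.\]
Theorems \ref{T1} and \ref{T3} show that, for any $k\le4$ and $\ep>0$,
one has $M_k(q)\asymp_{k,\ep}\cM_k(q)$ outside a set of moduli of upper
density at most $\ep$.  The upper bound in Theorem \ref{T3} overlaps
with the remark in \cite{GWZ}, but it needs no spectral theory, and it
identifies the factor $(\phi(q)/q)^{k^2}$ by which (\ref{hb}) fails to
be best possible.

One expects $M_k(q)\asymp_k\cM_k(q)$ for all $k$ and all large $q$.
This would imply the Lindel\"of bound for $L(\frac12,\chi)$, and we fall
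short of it.  We prove no upper bound for $k>2$ which is valid for
every modulus, and for $3<k\le4$ we cannot remove the dependence on
$\ep$ above.

The usual route to a fractional moment, due to Radziwi\l\l\ and
Soundararajan \cite{RaS}, starts from the next even moment, twisted by
a Dirichlet polynomial whose length is a power of $q$.  At the eighth
moment the large sieve leaves no room for such a twist.  We therefore
cut the approximate functional equation into pieces according to the
size $\Delta$ of $\log(\sqrt q/n)$, and give each piece its own twist,
of length $e^{\Delta}$.  The larger primes are then left unmollified,
but the restriction on $n$ more than repays the loss.  The twists are
built from blocks of primes, as in \cite{Har}, \cite{RaS} and
\cite{HRS}.  The separate treatment of the terms closest to $\sqrt q$
goes back to Soundararajan \cite{S1}, and our lower bound follows the
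principle of Heap and Soundararajan \cite{HS}.  Theorem \ref{T2} also
uses the circle method, which has been applied to related variances,
summed over the modulus, in \cite{HaS} and \cite{Ng}.

\section{Mean-Values in a Random Model}

We fix $k>0$, allow all implied constants to depend on $k$, and take
$Q$ to be large.  Set
\[A=\lceil 3k\rceil+2,\qquad \cL=\log Q,\qquad H=(\log\cL)^3,\qquad Z=e^H.\]
Our estimates will be uniform in two further parameters, a positive
integer $q_0\le2Q$ and a real number $\Delta\in[4H,\cL/2]$.  We put
\[\varpi=\phi(q_0)/q_0,\qquad y=e^{\Delta/(13A)},\]
so that $\varpi\gg1/\log\cL$ and $y\ge\cL$.  The reciprocals of the
prime factors of $q_0$ exceeding $\cL$ have a bounded sum, whence
\begin{equation}\label{mert}
\sum_{p\le y,\ p\nmid q_0}\frac1p=\log(\varpi\Delta)+O(1).
\end{equation}
By the \emph{sieve bound} we mean the standard fact that there are
$O(x\prod_{p\in\mathcal P,\,p\le x}(1-1/p))$ integers $n\le x$ with no
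prime factor in a given set $\mathcal P$.

Let $I_j$ be the set of primes in $(y^{e^{-j}},y^{e^{1-j}}]$, for those
$j\ge1$ with $y^{e^{1-j}}\ge2$.  There are at most $\log\cL$ such $j$,
and $\sum_{p\in I_j}1/p\ll1$.  Given a completely multiplicative
function $g$ we define
\[P_j=\sum_{p\in I_j}\frac{g(p)}{\sqrt p},\qquad
G=\exp\Big(\sum_{j:\ |P_j|\le j}\Re P_j\Big).\]
With $E_j(z)=\sum_{0\le i\le5Aj}z^i/i!$ and $\alpha\in[-A,A]$ we also
define
\[U_\alpha=\prod_jE_j(\alpha P_j),\qquad
W_\alpha=\prod_j\left(|E_j(\alpha P_j)|^2+|P_j/j|^{2j}\right).\]
For all complex $z$ one has
\begin{equation}\label{tay}
|E_j(z)-e^z|\le e^{-5Aj+e|z|},\qquad |z/j|^j\le e^{-j+|z|}.
\end{equation}
If $|P_j|\le j$ the first of these gives
$|E_j(\alpha P_j)|\ge(1-e^{-j})e^{\alpha\Re P_j}$, and otherwise
$|P_j/j|\ge1$.  Hence $W_\alpha$ majorizes $G^{2\alpha}$ up to a
constant.  On multiplying out the product for $W_\alpha$, and noting
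that $\sum_j5Aje^{1-j}\le13A$, we arrive at our first lemma.

\begin{lemma}\label{maj}
For $|\alpha|\le A$ we have $G^{2\alpha}\ll W_\alpha$.  Moreover
$W_\alpha=\sum_U|U|^2$, where $U$ runs over $O(\cL)$ polynomials
\[U(g)=\sum_{n\le e^\Delta}\lambda(n)g(n)n^{-1/2},\qquad
|\lambda(n)|\le d_A(n),\]
whose coefficients are independent of $g$.  One of them is $U_\alpha$.
\end{lemma}

Now let $f$ be the random completely multiplicative function with
$f(p)=0$ for $p\mid q_0$, the other values $f(p)$ being independent and
uniform on the unit circle.  Thus
\begin{equation}\label{orth}
\E\Big|\sum_na(n)f(n)\Big|^2=\sum_{(n,q_0)=1}|a(n)|^2.
\end{equation}
Let $h$ be completely multiplicative, with $h(2)=1$ and $h(p)=1+1/p$
for odd $p$.  In the rest of this section $g$ is either $f$ or $hf$,
and
\[F_x(s,g)=\prod_{p\le x}\left(1-g(p)p^{-1/2-s}\right)^{-1}.\]

\begin{lemma}\label{euler}
Let $W$ be a product of at most five functions $W_{\alpha_i}$, and let
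$\alpha=\sum\alpha_i$.  For $0\le m\le4$ and $|\Re s|\le1/\log y$ we
have
\[\E\,|F_y(s,g)|^{2m}W(g)\ll
(\varpi\Delta)^{(m+\alpha)^2}(1+|s|\Delta)^{O(1)}.\]
In addition $\E|U_k(f)|^2\gg(\varpi\Delta)^{k^2}$.
\end{lemma}

To prove this we factor the expectation over the blocks $I_j$.  Note
that $|g(p)p^{-1/2-s}|\le4/5$ for $p\le y$.  The part of $F_y$ coming
from $I_j$ is therefore $O(e^{|P_j'|})$, where
$P_j'=\sum_{p\in I_j}g(p)p^{-1/2-s}$.  By (\ref{tay}) the corresponding
part of $W$ is $e^{2\alpha\Re P_j}+O(e^{-j+O(|P_j|)})$.  Each of $P_j$
and $P_j'$ is a sum of independent terms of mean zero whose squared
moduli have a bounded sum, so that any fixed exponential moment of
$|P_j|+|P_j'|$ is $O(1)$.  The $j$th factor of the expectation is
consequently $\prod_{p\in I_j}\sigma_p+O(e^{-j})$, with
\[\sigma_p=\E\left|(1-g(p)p^{-1/2-s})^{-m}e^{\alpha g(p)/\sqrt p}\right|^2.\]
Here $\sigma_p=1$ if $p\mid q_0$.  Otherwise Parseval's identity shows
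that $\sigma_p\ge1$, and that
\[\sigma_p=1+\frac{|mp^{-s}+\alpha|^2}{p}+O(p^{-2})
=1+\frac{(m+\alpha)^2+O(\min(1,|s|\log p))}{p}+O(p^{-2}).\]
Since $\sum_{p\le y}\min(1,|s|\log p)/p\le\log(1+|s|\Delta)+O(1)$, the
first claim follows from (\ref{mert}).  The same calculation applies to
$\E|U_k(f)|^2$, with $m=0$ and $\alpha=k$.  In this case every factor
$\E|E_j(kP_j)|^2$ is at least $1$, so that the errors $O(e^{-j})$ alter
the product by a bounded factor in either direction.  This gives the
second claim.

We next need a counting estimate.  The exponent $(m-1)^2$ in it is
familiar from the moments of random multiplicative functions, see
\cite{HNR}.

\begin{lemma}\label{count}
Let $\cR\subseteq\N$ contain all divisors of its elements.  Suppose
that $\beta:\N\to[0,1]$ vanishes beyond $X$, and that
$\sum_{n\in\cR}\beta(xn)/n\le B$ for every $x\in\N$.  Then for $m\in\N$
we have
\[\twosum{n_i,n_i'\in\cR}{n_1\cdots n_m=n_1'\cdots n_m'}
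\frac{\prod_i\beta(n_i)\beta(n_i')}{n_1\cdots n_m}
\le B^{2m-1}\Big(\sum_{n\in\cR,\ n\le X}\frac1n\Big)^{(m-1)^2}.\]
\end{lemma}

Indeed each solution arises from an $m\times m$ matrix $(n_{ij})$ over
$\cR$, with row products $n_i$ and column products $n_j'$.  Discard the
factor $\beta(n_m')$.  Each entry of the last column then occurs in
just one factor $\beta$, and summing over it gives at most $B$.  After
this the same is true of the other $m-1$ entries of the last row.  The
remaining $(m-1)^2$ entries are summed trivially.

We call a smooth function $\omega$ \emph{admissible} if
$\omega^{(i)}\ll_i\Delta^{-i}$ for all $i\ge0$, and if it is supported
in $[\log X-10\Delta,\log X]$ for some $X\le Q$.  For $s=\sigma+it$
with $|\sigma|\le1/\log y$, integration by parts then gives
\begin{equation}\label{mel}
\tilde\omega(s):=\int\omega(v)e^{sv}dv\ll_B X^\sigma\Delta(1+|t|\Delta)^{-B}
\end{equation}
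for every $B$.  We wish to bound the norm
$\|Y\|=(\E|Y|^{2m}W_\alpha(g))^{1/2m}$ of
\[D(g,\tau)=\sum_ng(n)n^{-1/2-i\tau}\omega(\log n),\]
for an integer $1\le m\le4$ and real $\tau$.

Let $\cR$ be the set of integers with no prime factor $p\le y$.  Then
$D(g,\tau)=\sum_{n\in\cR,\,n\le X}g(n)n^{-1/2}S_n$, where Mellin
inversion gives
\[S_n=\frac1{2\pi i}\int_{(-1/\log y)}\tilde\omega(s)n^{-s}F_y(s+i\tau,g)\,ds.\]
Put $\beta(n)=(n/X)^{1/\log y}$ for $n\le X$, and $\beta(n)=0$
otherwise.  By Minkowski's inequality, (\ref{mel}) and Lemma
\ref{euler} we have
\[\|S_n\|\ll\beta(n)(\varpi\Delta)^{(m+\alpha)^2/2m}(1+|\tau|\Delta)^{O(1)}.\]
Both $S_n$ and $W_\alpha$ involve only the primes up to $y$.  We expand
$|D(g,\tau)|^{2m}$, average over the larger primes, and apply
H\"older's inequality to the product of the $2m$ factors $S_n$.  Since
$h(n)\ll1$ for $n\in\cR$ with $n\le Q$, this leads to the sum in Lemma
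\ref{count}.  By the sieve bound the elements of $\cR$ in any interval
$(T,Ty]$ have reciprocal sum $O(1)$.  Thus that lemma applies with
$B\ll1$, and $\sum_{n\in\cR,\,n\le X}1/n\ll\cL/\Delta$.  We have
therefore proved the following bound.

\begin{lemma}\label{model}
If $\omega$ is admissible, $m\in\{1,2,3,4\}$ and $|\alpha|\le A$, then
\[\E\,|D(g,\tau)|^{2m}W_\alpha(g)\ll(\varpi\Delta)^{(m+\alpha)^2}
(\cL/\Delta)^{(m-1)^2}(1+|\tau|\Delta)^{O(1)}.\]
\end{lemma}

The function $h$ was introduced for the sake of one quadratic form,
which occurs in the proof of Theorem \ref{T2}.

\begin{lemma}\label{gcd}
Let $C(g)=\sum\gamma_\nu g(\nu)\nu^{-1/2}$, where $\gamma_\nu$ is
supported on integers $\nu\le Q$ coprime to $q_0$.  For real $t$ we
have
\[\sum_rr\Big|\sum_{r\mid\nu}\gamma_\nu\nu^{it-1}\Big|^2
\ll\frac1{\varpi\cL}\,\E|C(hf)F_Q(it,hf)|^2.\]
\end{lemma}

For the proof, put $x_\nu=\gamma_\nu\nu^{it-1}$ and
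$Y_r=\sum_{r\mid\nu}h(\nu)x_\nu$.  We have $1=h*\eta$, where $\eta$ is
multiplicative with $\eta(p^i)=1-h(p)$ for $i\ge1$, so that
$\sum|\eta(n)|n^{-1/2}$ converges.  Since $n/h(n)^2\le2\phi(n)$ we find
that
\[\sqrt r\,\Big|\sum_{r\mid\nu}x_\nu\Big|
=\sqrt r\,\Big|\sum_n\frac{\eta(n)Y_{rn}}{h(rn)}\Big|
\le\sum_n\frac{|\eta(n)|}{\sqrt n}\sqrt{2\phi(rn)}\,|Y_{rn}|.\]
By Minkowski's inequality the form to be estimated is
\begin{align*}
&\ll\sum_r\phi(r)|Y_r|^2
=\sum_{\nu,\nu'}(\nu,\nu')h(\nu\nu')x_\nu\overline{x_{\nu'}}\\
&=\prod_{p\le Q,\ p\nmid q_0}(1-p^{-1})\;\E|C(hf)F_Q(it,f)|^2.
\end{align*}
The last step uses the fact that $z^j|1-zp^{-1/2}|^{-2}$ has mean
$p^{-|j|/2}(1-p^{-1})^{-1}$ on the unit circle.  The product is
$O(1/\varpi\cL)$, and $|F_Q(it,f)|\asymp|F_Q(it,hf)|$ because
$\sum p^{-3/2}$ converges.  The lemma follows.

\section{Mean-Values over Characters}

Let $\chi\ne\chi_0$ be a character modulo $q$, induced by a primitive
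character $\psi$ of conductor $d$, parity $\mathfrak a\in\{0,1\}$ and
root number $\epsilon_\psi$.  The functional equation reads
$L(\frac12-s,\chi)=q^sY(s)L(\frac12+s,\overline\chi)$, with
\[Y(s)=\epsilon_\psi\Big(\frac d{\pi q}\Big)^s
\frac{\Gamma(\frac14+\frac{\mathfrak a+s}2)}{\Gamma(\frac14+\frac{\mathfrak a-s}2)}
\prod_{p\mid q,\ p\nmid d}
\frac{1-\psi(p)p^{s-1/2}}{1-\overline\psi(p)p^{-s-1/2}}.\]
If $z=\overline\psi(p)p^{-s}$, the factor at $p$ is
$z^{-1}(z-p^{-1/2})/(1-zp^{-1/2})$, which has modulus at most
$p^\sigma$ for $\sigma\ge0$.  For $\sigma=-\frac14$ it is
$1+O(p^{-1/4})$.  Thus $Y$ is regular for $\sigma>-\frac12$, with
$|Y(0)|=1$ and
\begin{equation}\label{Y}
Y(s)\ll(1+|t|)^\sigma\quad(0\le\sigma\le4),\qquad
Y(s)\ll(q/d)^{1/2}\quad(\sigma=-\tfrac14).
\end{equation}
If $\Phi$ is even, entire and rapidly decreasing in vertical strips,
with $\Phi(0)=1$, the residue theorem yields
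\begin{equation}\label{afe}
L(\tfrac12,\chi)=\frac1{2\pi i}\int_{(1)}
\left\{L(\tfrac12+s,\chi)+Y(s)L(\tfrac12+s,\overline\chi)\right\}
q^{s/2}\Phi(s)\frac{ds}s.
\end{equation}

Fix a smooth non-decreasing function $\theta$, with $\theta(v)=0$ for
$v\le1$ and $\theta(v)=1$ for $v\ge2$.  Then
$\rho(v)=\theta(v)-\theta(v/2)$ is supported in $[1,4]$.  Until we come
to the lower bounds, $\Delta$ will run over the numbers
$4H,8H,16H,\ldots$ up to $\cL/2$.  We set
\[\omega(v)=\rho\Big(\frac{\cL/2-v}{\Delta}\Big),\qquad
D_\Delta(g)=\sum_ng(n)n^{-1/2}\omega(\log n).\]
The function $\omega$ is admissible, and $D_\Delta$ has length at most
$Q^{1/2}e^{-\Delta}$.

For $q\le2Q$ let $\cF_q$ be the set of characters modulo $q$ with
conductor at least $Q/Z$.  By an \emph{average} $\av{\cdot}$ we mean a
sum over characters from these sets, with non-negative weights.  The
basic example is
\[\av{\Psi}_q=\frac1{\phi(q)}\sum_{\chi\in\cF_q}\Psi(\chi).\]
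For a finite sequence $a$ we write $\|a\|^2=\sum|a(n)|^2$ and
$\hat a(\xi)=\sum a(n)e(n\xi)$.

\begin{lemma}\label{dec}
Let
\[R(\chi)=\max\Big(0\,,\,|L(\tfrac12,\chi)|-2\sum_\Delta|D_\Delta(\chi)|\Big).\]
Let $m\in\{1,2,3,4\}$ and $Q/Z\le Q_1\le Q$.  Suppose that an average
involves only moduli in $[Q_1,2Q_1]$, and satisfies
\begin{equation}\label{mv}
\Big\langle\Big|\sum_{n\le N}a(n)\chi(n)\Big|^2\Big\rangle
\ll(1+NQ_1^{-m/2})\|a\|^2
\end{equation}
for all $N$ and $a$.  Then $\av{R^{2m}}\ll H^{4m}\cL^{(m-1)^2}$.
\end{lemma}

We use (\ref{afe}) with $\Phi(s)=e^{s^2}$.  Split each Dirichlet series
by means of the weights $w(n)$ and $1-w(n)$, where
$w(n)=\theta(\log(Q^{1/2}/n)/4H)$, and then into blocks $N\le n<2N$
with $N$ a power of $2$.  Up to conjugation, a block is $N^{-s}$ times
a sum $\sum b_n\chi(n)n^{-1/2}$ whose coefficients $b_n\ll1$ are
independent of $\chi$.  We apply (\ref{mv}) to the $m$th power of this
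sum, and use Lemma \ref{count} with $\cR=\N$ and with $\beta$ the
characteristic function of $[N,2N)$.  The norm
$\av{|\cdot|^{2m}}^{1/2m}$ of the sum is then seen to be
\[\ll(1+NQ_1^{-1/2})^{1/2}(\log4N)^{(m-1)^2/2m}.\]

In the terms with weight $w$ we move the line of integration to
$\sigma=-\frac14$.  The residues are $\sum_\Delta D_\Delta(\chi)$ and
$Y(0)$ times its conjugate.  On the new line each block carries a
factor $O(Z^{1/2}(NQ_1^{-1/2})^{1/4})$, by (\ref{Y}).  These factors
have sum $O(1)$, since $N\le Q^{1/2}Z^{-4}$.

The terms with weight $1-w$ have $N\gg Q^{1/2}Z^{-8}$.  For the $O(H)$
blocks with $N\le Q_1^{1/2}$ we move to $\sigma=1/H$, where
$(q^{1/2}/N)^s\ll1$ and $\int(1+|Y(s)|)|\Phi(s)/s|\,dt\ll H$.  For the
others we stay on $\sigma=1$, where we gain a factor $Q_1^{1/2}/N$.
Minkowski's inequality now shows that everything other than the
residues has norm $O(H^2\cL^{(m-1)^2/2m})$, which proves the lemma.

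From now on we take $m=\lceil k\rceil$, unless another value is
specified.  Suppose that $m\le4$, and that for each $\Delta$ we have
\begin{equation}\label{hyp}
\av{W_k}\ll(\varpi\Delta)^{k^2},\qquad
\av{|D_\Delta|^{2m}W_{k-m}}\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^{m(m-1)}.
\end{equation}
Here $W_k$ and $W_{k-m}$ are formed with the same $\Delta$ as
$D_\Delta$.  H\"older's inequality and Lemma \ref{maj} then give
\[\av{|D_\Delta|^{2k}}\le
\av{|D_\Delta|^{2m}G^{2(k-m)}}^{k/m}\av{G^{2k}}^{1-k/m}
\ll(\varpi\cL)^{k^2}(\Delta/\cL)^{k(k-m+1)}.\]
The final exponent is positive.  We may therefore sum over $\Delta$,
using Minkowski's inequality if $2k\ge1$ and subadditivity otherwise.
This gives the first part of the next lemma.  The second is immediate
from H\"older's inequality, since $k(m-1)<k^2$.

\begin{lemma}\label{main}
If (\ref{hyp}) holds for each $\Delta$ then
\[\av{|L(\tfrac12,\chi)|^{2k}}\ll(\varpi\cL)^{k^2}+\av{R^{2k}}.\]
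The last term may be omitted if $\av1\ll1$ and
$\av{R^{2m}}\ll H^{4m}\cL^{m(m-1)}$.
\end{lemma}

In checking (\ref{hyp}) we will use the fact that
$|D_\Delta|^{2m}W_{k-m}=\sum_U|D_\Delta^mU|^2$, where
\begin{equation}\label{len}
D_\Delta^mU\mbox{ has length at most }Q^{m/2}e^{-(m-1)\Delta}.
\end{equation}

Our two remaining mean-value estimates use additive characters.  Let
$a$ be supported on $1\le n\le N$.  The large sieve
\cite[Chapter 7]{IK} states that
$\sum_i|\hat a(\xi_i)|^2\le(N+\delta^{-1})\|a\|^2$ for points which are
$\delta$-spaced modulo $1$, and that
\begin{equation}\label{ls}
\sum_{q\le x}\ \twosum{\chi\bmod q}{\chi\ {\rm primitive}}
\Big|\sum_na(n)\chi(n)\Big|^2\le(N+x^2)\|a\|^2.
\end{equation}
A character modulo $q$ of conductor $d$ is a linear combination of the
functions $e(bn/q)$ for which $d$ divides $q/(b,q)$.  Bessel's
inequality on $\mathbb Z/q\mathbb Z$ therefore gives
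\begin{equation}\label{bes}
\Big\langle\Big|\sum_na(n)\chi(n)\Big|^2\Big\rangle_q\le
T_q(a):=\frac1q\twosum{1\le b\le q}{q/(b,q)\ge Q/Z}|\hat a(b/q)|^2.
\end{equation}
If we apply the large sieve for each value of $(b,q)\le2Z$ we obtain
\begin{equation}\label{Tls}
\sum_{Q<q\le2Q}T_q(a)\ll Q(1+NZQ^{-2})\|a\|^2.
\end{equation}

For prime moduli we count fractions by the Brun--Titchmarsh theorem, as
Wolke \cite{Wo} did.  In a single dyadic range this loses a factor
$\log\cL$, but we shall see that the loss can occur in only a few
ranges.

\begin{lemma}\label{prime}
If $a$ is supported on $n\le N=Q^2e^{-2\Delta}$ then
\[\sum_{Q/Z<p\le Q}\frac{T_p(a)}p\ll\frac H\Delta\|a\|^2.\]
\end{lemma}

Divide $[0,1]$ into $\lceil N\rceil$ equal intervals.  By the large
sieve the maxima of $|\hat a|^2$ on these have sum $O(N\|a\|^2)$.  It
is therefore enough to show, for every real $\xi$, that
\begin{equation}\label{far}
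\sum_{Q/Z<p\le Q}p^{-2}\,\#\{b:\ p\nmid b,\ |b/p-\xi|\le1/N\}
\ll\frac H{N\Delta}.
\end{equation}
Choose coprime integers $u$ and $r\ge1$ for which
$\delta:=\max(r/N,|r\xi-u|)$ is at most $N^{-1/2}$, and consider a
dyadic range $Q_1<p\le2Q_1$ with $Q_1\ge Q/Z$.  The integer $j=br-up$
is non-zero and coprime to $r$, since $p>r$.  It satisfies
\[|j-p(r\xi-u)|\le2Q_1r/N,\]
whence $|j|\le4Q_1\delta$.  When $j$ is given, $p$ determines $b$.
Moreover $p$ lies in one residue class modulo $r$, and in an interval
of length $4rQ_1/(N\delta)$.  Since $Q_1/(N\delta)\ge e^{\Delta/2}$,
the Brun--Titchmarsh theorem allows
$O(rQ_1/(\phi(r)N\delta\Delta))$ such primes.  The range thus
contributes to (\ref{far}) at most $O(1/N\Delta)$ times
\[\frac r{\phi(r)}\,\frac{\#\{1\le j\le4Q_1\delta:\ (j,r)=1\}}{Q_1\delta}.\]
This expression vanishes if $4Q_1\delta<1$, and is $O(1)$ if
$Q_1\delta\ge\cL$, by the sieve bound.  In each of the $O(\log\cL)$
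other ranges it is $O(\log\cL)$.  There are $O(H)$ ranges in all, and
$(\log\cL)^2\le H$, so that (\ref{far}) follows.

The last estimate of this section concerns individual moduli.

\begin{lemma}\label{circ}
Let $2<k\le3$, let $q_0\le Z$ be square-free, and fix $\Delta$.  Then
all but $O(QZ^{-3/2})$ of the multiples $q$ of $q_0$ in $(Q,2Q]$
satisfy
\[\av{|D_\Delta|^6W_{k-3}}_q\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^{14/3}.\]
\end{lemma}

Take one of the polynomials $U$ belonging to $W_{k-3}$, and let
$C(g)=\sum\gamma_\nu g(\nu)\nu^{-1/2}$ consist of the terms of
$D_\Delta^2U$ with $(\nu,q_0)=1$.  Then $\nu\le QZ^{-4}$ and
$|\gamma_\nu|\le d_{A+2}(\nu)$.  By (\ref{bes}) we have
$\av{|D_\Delta^3U|^2}_q\le T_q(a)$, where
\[a(n)=1_{(n,q_0)=1}\,n^{-1/2}\sum_{\nu\mid n}\gamma_\nu\,\omega(\log(n/\nu)).\]
In terms of Ramanujan sums $c_r(n)$ one has
\[1_{\nu\mid n}=\frac1\nu\sum_{r_1\mid\nu}c_{r_1}(n),\qquad
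1_{(n,q_0)=1}=\varpi\sum_{r_0\mid q_0}\frac{\mu(r_0)}{\phi(r_0)}c_{r_0}(n).\]
Hence $a(n)=\sum_rc_r(n)V_r(n)$, where $r=r_0r_1$ with $r_0\mid q_0$
and $(r_1,q_0)=1$, and
\[V_r(x)=\varpi\frac{\mu(r_0)}{\phi(r_0)}\,x^{-1/2}
\sum_{r_1\mid\nu}\frac{\gamma_\nu}\nu\,\omega(\log(x/\nu)).\]
Put $K=QZ^{-3}$.  Then $V_r(x)$ vanishes unless $r\le K$ and
$x\le Q^{3/2}Z^{-8}$.  Since $\varpi/\phi(r_0)\le1/r_0$ we also have
\begin{equation}\label{der}
x^iV_r^{(i)}(x)\ll_i\cL\,r^{-1}x^{-1/2}\max_\nu|\gamma_\nu|.
\end{equation}

We now write $a=a_0+a_1+a_2$.  The sequence $a_0$ is obtained by
replacing $V_r(x)$ with $V_r^0(x)=V_r(x)\theta(x/rK)$.  The difference
$a-a_0$ is linear in the $\gamma_\nu$, and we let $a_1$ and $a_2$ be
the parts with $|\gamma_\nu|\le Z$ and $|\gamma_\nu|>Z$ respectively.

We begin with $a_0$, which can be handled for every $q$.  Only values
$r\le Q^{1/2}$ occur.  With $\hat V(\beta)=\int V(x)e(\beta x)dx$,
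Poisson summation gives
\begin{equation}\label{poi}
\hat a_0(\xi)=\sum_r\twosum{u\in\mathbb Z}{(u,r)=1}\hat V_r^0(\xi-u/r).
\end{equation}
By (\ref{der}) we have $\hat V_r^0(\beta)\ll_iQ^2(rK|\beta|)^{-i}$ for
all $i\ge1$, so that the terms with $|r\xi-u|\ge Q^{-3/4}$ contribute
$O(Q^{-1})$ in total.  There is at most one other term, whence
\begin{equation}\label{one}
|\hat a_0(\xi)|^2\ll Q^{-2}+\sum_r\sum_{(u,r)=1}|\hat V_r^0(\xi-u/r)|^2.
\end{equation}

Take $\xi=b/q$ as in (\ref{bes}).  Then $b/q-u/r=j\delta$, with
$\delta=1/[q,r]$ and an integer $j$.  We have $j\ne0$, because the
denominator of $b/q$ exceeds $r$.  Let $r'=r/(q,r)$, so that
$r'\mid r_1$ and $1/q=r'\delta$.  For a given $j$ the integer $u$
determines $b$, is fixed modulo $r'$, and lies in a half-open interval
of length $r$.  There are thus at most $\phi(r)/\phi(r')$ pairs
$(b,u)$, and $r'\phi(r)/\phi(r')\le\phi(r_0)r_1$.  Next, if we compare
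$\hat V(j\delta)$ with the values of $\hat V$ on the adjacent interval
of length $\delta$ lying away from the origin, we find that
\[\delta\sum_{j\ne0}|\hat V(j\delta)|^2\ll
\int\left(|\hat V(\beta)|^2+|\beta\hat V'(\beta)|^2\right)d\beta
\ll\int\left(|V(x)|^2+|xV'(x)|^2\right)dx.\]
We apply this with $V=V_r^0$.  We may also integrate (\ref{one}) over
$[0,1]$.  Together these give
\[T_q(a_0)+\|a_0\|^2\ll Q^{-2}+\sum_r\phi(r_0)r_1
\int\left(|V_r(x)|^2+|xV_r'(x)|^2\right)dx.\]
We now use Plancherel's theorem in the variable $\log x$, the identity
$\sum_{r_0\mid q_0}\varpi^2/\phi(r_0)=\varpi$, and Lemma \ref{gcd}.
The outcome is
\begin{equation}\label{a0}
T_q(a_0)+\|a_0\|^2\ll Q^{-2}+J_U,
\end{equation}
where
\[J_U=\frac1{\cL}\int_{-\infty}^{\infty}(1+t^2)|\tilde\omega(it)|^2\,
\E|C(hf)F_Q(it,hf)|^2dt.\]

We turn to $a_1$ and $a_2$.  Since $|c_{r_1}(n)|\le(r_1,n)$ and
$\varpi\sum_{r_0\mid q_0}|c_{r_0}(n)|/\phi(r_0)\le d(n)$, we have
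\[|a_1(n)|\le\frac{d(n)}{\sqrt n}\sum_\nu\frac{|\gamma_\nu|d(\nu)(\nu,n)}\nu
\ll\frac{(d(n)\cL)^{O(1)}}{\sqrt n}.\]
In the corresponding bound for $a_2$ we may replace $|\gamma_\nu|$ by
$|\gamma_\nu|^2/Z$.  It follows, using (\ref{Tls}), that
\begin{equation}\label{a2}
\|a_1\|\ll\cL^{O(1)},\quad\|a_2\|\ll Z^{-1}\cL^{O(1)},\quad
\sum_{Q<q\le2Q}T_q(a_2)\ll QZ^{-2}\cL^{O(1)}.
\end{equation}

Split $a_1$ into the $O(\cL)$ pieces $a_{1,N}(n)=a_1(n)\rho(n/N)$, with
$N=\frac12,1,2,4,\ldots$.  Only the values $N/2K\le r\le K$ contribute
to $a_{1,N}$.  Poisson summation as in (\ref{poi}), together with
(\ref{der}), therefore gives
\[\hat a_{1,N}(\xi)\ll Z\cL N^{1/2}\sum_{N/2K\le r\le K}\frac1r
\sum_{(u,r)=1}(1+N|\xi-u/r|)^{-2}.\]
The fractions with $T\le r<2T$ are $(2T)^{-2}$-spaced, and so
contribute $O(1/T+T/N)$ to the double sum.  Thus
\[\hat a_{1,N}(\xi)\ll Z\cL KN^{-1/2}\]
uniformly in $\xi$.

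Let $\Gamma(l)=\sum_na_1(n+l)\overline{a_1(n)}$.  On extending the sum
in (\ref{bes}) to all $b$ we see that
\[T_q(a_1)\le\|a_1\|^2+\sum_{l\ne0,\ q\mid l}|\Gamma(l)|.\]
The last term, summed over $q$, is at most
$\sum_{l\ne0}d(|l|)|\Gamma(l)|$.  A pair of pieces with $N'\le N$
contributes only when $|l|\le4N$.  By Cauchy's inequality and
Parseval's identity its contribution is
\[\ll(N\cL^3)^{1/2}\,\|a_{1,N'}\|\max_\xi|\hat a_{1,N}(\xi)|
\ll ZK\cL^{O(1)}=QZ^{-2}\cL^{O(1)}.\]

Combining this with (\ref{a2}), we deduce that
$T_q(a_1)\le\|a_1\|^2+\cL^{-1}$ and $T_q(a_2)\le\cL^{-1}$ for every $U$
simultaneously, apart from $O(QZ^{-3/2})$ values of $q$.  Since
$\|a_1\|\le\|a\|+\|a_0\|+\|a_2\|$, the bound (\ref{a0}) shows that
\[T_q(a)\ll\|a\|^2+J_U+\cL^{-1}\]
for the remaining $q$.

It remains to sum over $U$.  By (\ref{orth}) and Lemma \ref{model} we
have
\[\sum_U\|a\|^2=\E\,|D_\Delta(f)|^6W_{k-3}(f)
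\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^4.\]
The primes in $(y,Q]$ contribute a factor $O((\cL/\Delta)^9)$ to the
sixth moment of $F_Q$.  Hence, with $g=hf$, H\"older's inequality and
Lemmas \ref{euler} and \ref{model} yield
\[\E\,|D_\Delta(g)|^4|F_Q(it,g)|^2W_{k-3}(g)
\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^{8/3+3}(1+|t|\Delta)^{O(1)}.\]
In view of (\ref{mel}) this gives
$\sum_UJ_U\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^{14/3}$, and Lemma
\ref{circ} is proved.

\section{Proof of the Theorems}

We deal first with the upper bounds.  Let $M_k^*(q)$ be the part of
$M_k(q)$ coming from primitive characters, and put
$\kappa(l)=\prod_{p\mid l}2^8$.  For $k\le4$ the characters of
conductor $q/l$ contribute at most $\kappa(l)M_k^*(q/l)$ to $M_k(q)$.
In particular
\begin{equation}\label{imp}
M_k(q)\le\phi(q)\av{|L(\tfrac12,\chi)|^{2k}}_q
+\sum_{l\mid q,\ l>Z}\kappa(l)M_k^*(q/l)\qquad(Q\le q\le2Q).
\end{equation}

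For Theorem \ref{T3} we suppose that $k\le2$, and take $Q=q_0=q$.
Orthogonality of characters gives
\begin{equation}\label{single}
\frac1{\phi(q)}\sum_{\chi\bmod q}\Big|\sum_{n\le N}a(n)\chi(n)\Big|^2
\le(1+N/q)\sum_{(n,q)=1}|a(n)|^2.
\end{equation}
Since $m\le2$, it follows from (\ref{orth}) and (\ref{len}) that, for
the average $\av{\cdot}_q$, the left-hand sides in (\ref{hyp}) are at
most twice the corresponding expectations.  Thus (\ref{hyp}) holds, by
Lemmas \ref{euler} and \ref{model}.  Lemmas \ref{dec} and \ref{main}
now show that the first term on the right of (\ref{imp}) is
$O(\cM_k(q))$.

In particular $M_k^*(d)\ll d(\log2d)^4$ for all $d$.  With
$\delta=1/\log\cL$ we have $\sum_{p\mid q}p^{\delta-1}\ll\log\log\cL$,
so that the second term in (\ref{imp}) is
\[\ll q\cL^4Z^{-\delta}\prod_{p\mid q}\left(1+O(p^{\delta-1})\right)
\ll q\cL^5\exp(-(\log\cL)^2)\ll\cM_k(q).\]
This proves the upper bound in Theorem \ref{T3}.

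For Theorem \ref{T1} we take $q_0=1$, and give weight $Q^{-2}$ to each
primitive character with modulus in $(Q,2Q]$.  The same argument
applies for $m\le4$, with (\ref{ls}) in place of (\ref{single}).  On
summing over dyadic ranges we obtain
\begin{equation}\label{prim}
\sum_{d\le x}M_k^*(d)\ll x^2(\log2x)^{k^2}\qquad(x\ge1,\ k\le4).
\end{equation}
The first upper bound in the theorem follows, since
$\sum\kappa(l)l^{-2}$ converges.

For the second we may assume that $m=3$ or $4$, by Theorem \ref{T3}.
We keep $q_0=1$ and use the average
\[\av\Psi=\frac{\cL}H\sum_{Q/Z<p\le Q}\frac{\av\Psi_p}p.\]
Here $\sum_{Q/Z<p\le Q}1/p\asymp H/\cL$, so that $\av1\ll1$, and
(\ref{single}) gives the first bound in (\ref{hyp}).  By (\ref{len}),
(\ref{bes}) and Lemmas \ref{prime} and \ref{model} we have
\[\av{|D_\Delta|^{2m}W_{k-m}}\ll(\varpi\Delta)^{k^2}(\cL/\Delta)^{(m-1)^2+1}.\]
If we apply Lemma \ref{dec} and (\ref{ls}) in each of $O(H)$ dyadic
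ranges we also get $\av{R^{2m}}\ll H^{4m}\cL^{(m-1)^2+1}$.  Since
$(m-1)^2+1\le m(m-1)$, Lemma \ref{main} shows that
\[\sum_{Q/Z<p\le Q}\frac1p\,\frac{M_k(p)}{\cM_k(p)}
\ll\sum_{Q/Z<p\le Q}\frac1p.\]
We now replace $Q$ by $Q/Z$ repeatedly, and add the results.

For Theorem \ref{T2} it is enough to consider $2<k\le3$ and
$Q<q\le2Q$.  We let $q_0$ be the product of the primes $p\le\cL$ which
divide $q$, so that $\varpi\asymp\phi(q)/q$.  With $\delta=1/\log\cL$
we have
\[\sum_{q\le2Q}q_0^\delta\le
2Q\prod_{p\le\cL}\Big(1+\frac{p^\delta-1}p\Big)\ll Q\cL,\]
whence $q_0\le Z$ for all but $O(Q\cL^{-4})$ moduli.  The first bound
in (\ref{hyp}) holds for $\av{\cdot}_q$ by (\ref{single}).  On applying
Lemma \ref{circ} for every $\Delta$ and every square-free $q_0\le Z$ we
obtain the second bound too, after discarding a further
$O(Q\cL Z^{-1/2})$ moduli.

By (\ref{bes}) and (\ref{Tls}), the average
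$Q^{-1}\sum_{Q<q\le2Q}\av{\cdot}_q$ satisfies (\ref{mv}) with $m=3$.
Lemma \ref{dec} therefore gives $\av{R^6}_q\le H^{12}\cL^8$, with
$O(Q\cL^{-4})$ exceptions.  The same lemma with $m=2$ gives
$\av{R^4}_q\ll H^8\cL$ for every $q$.  Hence
\[\av{R^{2k}}_q\le\av{R^4}_q^{3-k}\av{R^6}_q^{k-2}
\ll H^{12}\cL^{7k-13}\ll(\varpi\cL)^{k^2},\]
because $7k-13\le k^2-1$ for $k\le3$.  By Lemma \ref{main} the first
term on the right of (\ref{imp}) is $O(\cM_k(q))$ for all the moduli we
have retained.  By (\ref{prim}) the second term has sum
\[\ll Q^2\cL^{k^2}\sum_{l>Z}\kappa(l)l^{-2}\ll Q^2Z^{-1/2}\]
over $q$, and so it exceeds $\cM_k(q)$ for only $O(Q\cL^{-4})$ moduli.
This completes the upper bounds.

The lower bounds in Theorems \ref{T1} and \ref{T2} follow from that in
Theorem \ref{T3}, which we now prove for arbitrary $k>0$.  We take
$Q=q_0=q$ and $\Delta=\cL/10$, and from here on $\av{\cdot}$ denotes
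$\phi(q)^{-1}$ times the sum over all $\chi\ne\chi_0$.

In terms of the Hurwitz zeta-function we have
$L(\frac12,\chi)=q^{-1/2}\sum_{n\le q}\chi(n)\zeta(\frac12,n/q)$, and
$\zeta(\frac12,x)=x^{-1/2}+O(1)$ for $0<x\le1$.  Moreover
$L(\frac12,\chi_0)\ll1$.  Let $a,b\le q^{1/10}$ be coprime to $q$.  If
$na\equiv b\pmod q$ with $n\ge1$, then either $na=b$ or $n\ge q^{9/10}$.
Thus
\[\av{L(\tfrac12,\chi)\chi(a)\overline\chi(b)}
=(a/b)^{1/2}1_{a\mid b}+O(q^{-9/20}).\]
Writing $\lambda_\alpha(n)$ for the coefficients of $U_\alpha$, as in
Lemma \ref{maj}, we deduce that
\[\av{L(\tfrac12,\chi)U_{k-1}\overline{U_k}}
=\sum_{(b,q)=1}\frac{\lambda_k(b)}b\sum_{a\mid b}\lambda_{k-1}(a)+O(1).\]
The support of $\lambda_k$ is closed under taking divisors, and on it
each $\lambda_\alpha$ agrees with the multiplicative function taking
the value $\alpha^i/i!$ at $p^i$.  The identity
\[\frac{e^{(k-1)z}}{1-z}=e^{kz}\exp\Big(\frac{z^2}2+\frac{z^3}3+\cdots\Big)\]
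then shows that the inner sum is at least $\lambda_k(b)$.  Hence, by
(\ref{orth}) and Lemma \ref{euler},
\begin{equation}\label{first}
\av{|L(\tfrac12,\chi)U_{k-1}U_k|}\gg(\varpi\cL)^{k^2}.
\end{equation}

We now introduce the notation
\[[\Psi]=(\varpi\cL)^{-k^2}\av{G^{2k}\Psi},\qquad
\Lambda=|L(\tfrac12,\chi)|/G,\qquad\Xi=|U_{k-1}U_k|G^{1-2k}.\]
Our goal is $[\Lambda^{2k}]\gg1$, and (\ref{first}) says that
$[\Lambda\Xi]\gg1$.  Lemmas \ref{maj} and \ref{euler}, with
(\ref{single}), give $[1]\ll1$ and
\[[\Xi^4]\ll(\varpi\cL)^{-k^2}\av{W_{k-1}^2W_k^2W_{2-3k}}\ll1.\]
H\"older's inequality therefore yields $[\Lambda^{4/3}]\gg1$.  A second
application gives $[\Lambda^{2k}]\gg1$ if $k\ge2/3$.  It does so also
for $k<2/3$, provided that $[\Lambda^2]\ll1$.  It thus remains to show
that
\begin{equation}\label{second}
\av{|L(\tfrac12,\chi)|^2W_{k-1}}\ll(\varpi\cL)^{k^2}.
\end{equation}

For this we use (\ref{afe}) with $\Phi(s)=\int\varphi(v)q^{sv}dv$,
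where $\varphi$ is a fixed smooth even function of integral $1$,
supported in $[-\frac1{10},\frac1{10}]$.  Then
$\Phi(s)\ll_Bq^{|\sigma|/10}(1+|s|\cL)^{-B}$ for every $B$.  Choose an
admissible function $\omega_0$, supported in $[-\cL/10,9\cL/10]$ and
equal to $1$ on $[0,4\cL/5]$, and split the Dirichlet series by the
weights $\omega_0(\log n)$ and $1-\omega_0(\log n)$.  On the line
$\sigma=4$ the second part contributes $O(q^{-2/5})$, by (\ref{Y}).
Moving the first part to $\sigma=1/\cL$ we find that
\[L(\tfrac12,\chi)\ll_Bq^{-2/5}+
\cL\int_{-\infty}^{\infty}|D(\chi,\tau)|(1+|\tau|\cL)^{-B}d\tau,\]
where $D$ is formed with the admissible function
$\omega_0(v)e^{-v/\cL}$.  Each product $D(\chi,\tau)U(\chi)$ has length
at most $q$.  The bound (\ref{second}) now follows from Minkowski's
inequality, (\ref{single}), Lemma \ref{euler} and the case $m=1$ of
Lemma \ref{model}.  This completes the proof of all three theorems.

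\end{document}
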